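\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\NC}{\operatorname{N}_1}
\newcommand{\ND}{\operatorname{N}^1}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QH}{\operatorname{QH}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vir}{\mathrm{vir}}

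\title{On the Picard number of Fano manifolds\\ with torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that a complex Fano manifold $X$ of dimension $n$ with a faithful action of a torus of dimension $n-c$ has Picard number $\rho_X\leq(c+2)n+b(c)$, where $b(c)$ depends only on $c$. No assumption is made on the pseudo-index or on the extremal rays. We prove Debarre's conjectural inequality $\rho_X\leq 9n/2$ for $c=1$, and for $c=2$ in large dimension. We also obtain the sharp bound $\rho_X\leq 2n$ for GKM Fano manifolds, and a polynomial bound for actions of reductive groups of fixed complexity. The proofs rest on a Mukai-type inequality localized at a fixed component.
\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$, Picard number $\rho_X$ and pseudo-index $\iota_X$. The generalized Mukai conjecture of \cite{BCDD} has recently been proved.

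\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{GM}
We have $\rho_X(\iota_X-1)\leq n$, with equality only for $X\simeq(\pr^{\iota_X-1})^{\rho_X}$.
\end{thm}

Tsukioka \cite{Tsu} proposed to replace $\iota_X$ by the least length $l(R)$ of an extremal ray $R$. Fujita \cite{Fuj} considered all the rays together. He proved that $\sum_R(l(R)-1)\leq n$ for $n\leq 4$, and observed that this fails for $n\geq 5$.

These inequalities give weight zero to the \emph{lines} of $X$, that is, to the rational curves of anticanonical degree one. Thus they do not bound the Picard number of a Fano manifold in general. The expected bound is attained by products of del Pezzo surfaces of degree one.

\begin{conjecture}[see \cite{Deb}]\label{Dconj}
We have $\rho_X\leq 9n/2$.
\end{conjecture}

This is known for $n\leq 4$ by \cite{MM, Cas24}. In arbitrary dimension, Casagrande \cite{Cas06} proved $\rho_X\leq 2n$ for toric $X$. Her bound was extended to horospherical varieties \cite{Pas}, to spherical varieties \cite{GH}, and to all Gorenstein toric Fano varieties \cite{HN}. Recall that the \emph{complexity} of an action of a connected reductive group is the codimension of a general orbit of a Borel subgroup. The varieties just listed have complexity zero, and the proofs use their description by polytopes. For torus actions of complexity one and two there are classification results in Picard number two \cite{FHN, HHW}. We ask the following.

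\begin{question}
How fast can $\rho_X$ grow with $n$ when the complexity is fixed?
\end{question}

For torus actions we show that the growth is linear, whatever the complexity.

\begin{thm}[Main Theorem]\label{main}
There is a function $b\colon\Z_{\geq 0}\to\Z_{\geq 0}$ such that the following hold for every Fano manifold $X$ of dimension $n$.
\begin{enumerate}
\item[\rm(i)]
Assume that a torus $T$ of dimension $n-c$ acts faithfully on $X$. Then $\dim X^T\leq c$ and
\[
\rho_X\leq(\dim X^T+2)\,n+b(c).
\]
If $c=1$, then $\rho_X\leq\max\{2n+7,\,3n+2\}$.
\item[\rm(ii)]
Assume that a torus $T$ acts on $X$ with finitely many fixed points, and that $\dim X^{T'}\leq 2$ for every subtorus $T'\subset T$ of codimension one. Then $\rho_X\leq 2n$.
\item[\rm(iii)]
Assume that a connected reductive group acts on $X$ with complexity $c$. Then $\rho_X\leq b(c)\,n^{c+3}$.
\end{enumerate}
\end{thm}

There is no restriction on the complexity in (ii). Its hypothesis holds for GKM manifolds, namely those with finitely many fixed points and finitely many invariant curves. It also holds for spherical manifolds (Section \ref{red}), so we recover the smooth case of the bounds in \cite{Cas06, Pas, GH}. Products of del Pezzo surfaces of degree six show that (ii) is sharp.

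\begin{corollary}
Conjecture \ref{Dconj} is true for GKM Fano manifolds and for Fano manifolds with a torus action of complexity one. It is true in the situation of Theorem \ref{main} {\rm(i)} whenever $\dim X^T\leq 2$ and $n\geq 2b(c)$. In particular, it is true for torus actions of complexity two in all large dimensions.
\end{corollary}

We deduce Theorem \ref{main} from an inequality valid for every $\C^*$-action. For $x\in X$, let $\nu(x)$ be the dimension of the subspace of $\NC(X)$ spanned by the lines through $x$.

\begin{thm}\label{key}
There is a function $\kappa\colon\Z_{\geq 0}\to\Z_{\geq 0}$ with the following property. Let $\C^*$ act on a Fano manifold $X$ of dimension $n$. Then there is a component $F$ of the fixed locus, of dimension $d$ say, such that
\[
\rho_X\leq(d+1)\bigl(n+\min\{\rho_F,\kappa(d)\}\bigr)+\nu(x)\qquad\text{for all }x\in F.
\]
If $F=\{x\}$, then this reads $\rho_X\leq n+\nu(x)$, and moreover $\NC(X)$ has a basis $\beta_1,\dots,\beta_{\rho_X}$ of classes of genus zero stable maps through $x$ such that
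\[
\sum_{i=1}^{\rho_X}\bigl((-K_X\cdot\beta_i)-1\bigr)\leq n.
\]
\end{thm}

The last inequality is a substitute for Fujita's inequality in every dimension. For toric $X$, the point $x$ plays the role of the distinguished facet in \cite{Cas06}. What matters is that all the curves pass through one point, because the lines through a fixed point can be controlled.

Our starting point is the algebraic independence of divisor classes in quantum cohomology. This is the central idea of \cite{OAI}, where it is proved for $\iota_X\geq 2$. We check in Section \ref{qh} that the proof there allows lines. We then let the equivariant parameter tend to infinity. Each eigenvalue of quantum multiplication becomes attached to a fixed component, and its dependence on most of the Novikov variables decays. A trace argument shows that on some branch the total decay is at most $n$. Equivariant Gromov--Witten theory was used in a different way by Holmes \cite{Hol} to prove cases of the Mukai inequality for GKM spaces.

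\begin{remark}
We do not prove Conjecture \ref{Dconj} in general, nor Tsukioka's conjecture. We do not know whether the coefficient of $n$ in Theorem \ref{main} (i) can be taken to be an absolute constant. The function $b$ is effective but large.
\end{remark}

\smallskip

\noindent\textbf{Notation and terminology.}
Varieties are defined over $\C$. For a smooth projective variety $V$, the spaces $\NC(V)$ and $\ND(V)$ of numerical classes have complex coefficients. We write $H^\bullet(V)$ for the even cohomology with complex coefficients, and we give $H^{2j}(V)$ degree $j$. A cohomology class is \emph{algebraic} if it is a linear combination of classes of subvarieties.

Throughout, $X$ is a Fano manifold of dimension $n\geq 1$ and $\rho=\rho_X$. For a curve class $\beta$ on $X$ or on a submanifold, we put $|\beta|:=(-K_X\cdot\beta)$. We write $\C[q^\pm]$ for the group ring of the lattice of integral classes in $\NC(X)$, graded by $\deg q^\beta=|\beta|$, and $\C[[q]]$ for the completion of the subring spanned by the effective classes. For $L\in\ND(X)$, the derivation $\partial_L$ is given by $\partial_Lq^\beta=(L\cdot\beta)q^\beta$. The markings on $\Mb_{0,k+1}(V,\beta)$ are numbered $0,\dots,k$, and $\psi$ is the cotangent class at the marking $0$.

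\section{Preliminaries}

\subsection{Curves of bounded degree}

We need a bound for the span of the curves near a point that does not depend on the degree of the ambient variety.

\begin{lemma}\label{polar}
For every $d\geq 1$ there are positive integers $a_d$, $a'_d$ with the following property. If $V$ is a smooth projective variety of dimension $d$ and $H$ is an ample divisor on $V$, then $A:=a_dK_V+a'_dH$ is very ample, $T_V(A)$ is globally generated, and $H^1(V,\Omega_V(A))=0$.
\end{lemma}

\begin{proof}
The divisor $B:=K_V+(d^2+2)H$ is ample by the cone theorem and free by \cite{AS}. Hence $A_0:=K_V+(d+2)B$ is very ample and $K_V+(d+1)A_0$ is free \cite[Example 1.8.23]{Laz}. Therefore $A:=2K_V+(2d+3)A_0$ is very ample. The bundle $T_V(K_V+dA_0)=\Omega^{d-1}_V(dA_0)$ is globally generated, and hence so is $T_V(A)$. The bundle $E:=\Omega_V(2A_0)$ is globally generated and $\Omega_V(A)=\omega_V\otimes E\otimes\det E\otimes\sO_V(A_0)$. So the last assertion follows from Griffiths' vanishing theorem \cite[Section 7.3]{Laz}.
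\end{proof}

The next proof propagates multiplicities along chains of curves, in the spirit of \cite{Nad}.

\begin{proposition}\label{rank}
Let $V$ and $A$ be as in Lemma \ref{polar}, let $p\in V$, and let $\delta,j\in\Z_{>0}$. Consider all chains $C_1,\dots,C_j$ of irreducible curves with $p\in C_1$, $C_i\cap C_{i+1}\neq\emptyset$ and $(A\cdot C_i)\leq\delta$. The members of these chains span a subspace of $\NC(V)$ of dimension at most $(d+1)^3\mu^d$, where $\mu:=4(\delta+1)^j$.
\end{proposition}

\begin{proof}
Let $\omega\neq 0$ be a section of $\Omega_V(2A)$ and let $C$ be an irreducible curve with $(A\cdot C)\leq\delta$. Suppose that $\omega$ has multiplicity $k$ at a general point of $C$ and multiplicity $k'$ at some point of $C$. The $k$-jet of $\omega$ gives a nonzero section of $S^k\Omega_V\otimes\Omega_V(2A)$ on the normalization $\tilde C$, with a zero of order at least $k'-k$. Since $T_V(A)$ is globally generated, we obtain a nonzero section of $(k+3)A$ on $\tilde C$ with such a zero. Thus $k'-k\leq(k+3)\delta$, that is, $k'+3\leq(\delta+1)(k+3)$. Consequently, a section of $\Omega_V(2A)$ of multiplicity at least $\mu$ at $p$ vanishes along every member of every chain.

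Choose $s_0,\dots,s_d\in H^0(V,A)$ without common zeros. Represent the class of $L\in\ND(V)$ in $H^1(V,\Omega_V)$ by a \v Cech cocycle $(\xi_{ab})$ on an affine covering. By Lemma \ref{polar} we can write $s_i\xi_{ab}=\eta_{i,a}-\eta_{i,b}$. We make all these choices linearly in $L$. The expressions
\[
\omega_{ii'}(L):=s_{i'}\eta_{i,a}-s_i\eta_{i',a}
\]
are global sections of $\Omega_V(2A)$. Suppose that they all vanish along a curve $C$. Then the pullbacks of $\eta_{i,a}/s_i$ to $\tilde C$ agree, as $i$ varies, wherever they are defined. They glue to regular forms with coboundary $(\xi_{ab})$, so $(L\cdot C)=0$.

To ask that all $\omega_{ii'}(L)$ have multiplicity at least $\mu$ at $p$ imposes at most $(d+1)^3\mu^d$ linear conditions on $L$. Any $L$ satisfying them is zero on all the chains.
\end{proof}

\subsection{Divisor classes in quantum cohomology}\label{qh}

Let $\QH(X)=H^\bullet(X)\otimes\C[q^\pm]$ be the small quantum cohomology ring, with product $*$. It is commutative and graded. The operator
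\begin{equation}\label{MX}
M_X(a):=a+\sum_{\beta\neq 0}q^\beta\,\ev_{0*}\Bigl(\frac{\ev_1^*a}{z-\psi}\cap[\Mb_{0,2}(X,\beta)]^{\vir}\Bigr)
\end{equation}
satisfies the quantum differential equation (see \cite[Section 2]{Iri})
\begin{equation}\label{qde}
(z\partial_L+L\cup{})\circ M_X=M_X\circ(z\partial_L+L*{}).
\end{equation}

The two results of this subsection are \cite[Propositions 3.1 and 4.1]{OAI} when $\iota_X\geq 2$. The proofs are taken from there, apart from the treatment of lines in the dimension count below. We call a class \emph{free} if it is represented by a nonconstant free morphism $\pr^1\to X$.

\begin{lemma}\label{desc}
Let $-mK_X$ be very ample and let $\beta$ be a free class. Then
\[
\int_{[\Mb_{0,1}(X,\beta)]^{\vir}}\psi^{|\beta|-2}\,\ev_0^*[\mathrm{pt}]\geq(m|\beta|)^{1-|\beta|}.
\]
\end{lemma}

\begin{proof}
Put $h:=|\beta|-2$. Take $x\in X$ very general, so that all rational curves through $x$ are free. Let $\sM_x:=\ev_0^{-1}(x)$, and let $U\subset\sM_x$ be the locus where the domain is irreducible. Then $U$ is nonempty and smooth of dimension $h$, and the virtual class of $\sM_x$ restricts to $[U]$.

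We use the following facts from \cite[Sections 3.2, 3.3 and 3.5]{OAI}. They concern stable maps to projective space and do not involve the pseudo-index. There is a proper morphism $\Phi$ from $\sM_x$ to a weighted projective stack with weights at most $m|\beta|$, such that $\psi=\Phi^*c_1(\sO(1))$. It has degree one on each component of $U$. Its value at a stable map depends only on the map on the marked component, the positions of the special points on that component, and the degrees of the trees attached to it. Finally, an integral closed substack of dimension $h$ of the target has degree at least $(m|\beta|)^{-h-1}$.

It therefore suffices to prove $\dim\Phi(\sM_x\setminus U)<h$, for then $\Phi_*[\sM_x]^{\vir}$ is a nonzero effective cycle. Consider the maps whose marked component has degree $d_0$ and carries $u_1$ trees of degree one and $u_2$ trees of larger degree, where $u_1+u_2>0$. The union $\Lambda$ of all lines is closed, and $x\notin\Lambda$ since lines are not free. If $d_0>0$, the marked component is free and is not mapped into $\Lambda$. So there are only finitely many possible positions for the $u_1$ nodes, and the image of these maps has dimension at most $d_0-2+u_2$. If $d_0=0$, then $u_1=0$ and the same bound holds. We conclude because $d_0-2+u_2\leq h-u_1-u_2$.
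\end{proof}

\begin{proposition}\label{indep}
A basis $L_1,\dots,L_\rho$ of $\ND(X)$ is algebraically independent over $\C$ in $\QH(X)$.
\end{proposition}

\begin{proof}
For $y\in\QH(X)$, let $u_\beta(y)$ be the coefficient of $q^\beta$ in the $H^0$-component of $M_X(y)|_{z=1}$. By \eqref{qde},
\begin{equation}\label{rec}
u_\beta(L*y)=(L\cdot\beta)u_\beta(y)-u_\beta(\partial_Ly).
\end{equation}
Let $a$ run over a homogeneous basis of $H^\bullet(X)$ containing $1$. Put
\[
w_\beta:=\max_a\,(|\beta|+n-\deg a)!\,|u_\beta(a)|
\]
if $\beta$ is effective or zero, and $w_\beta:=0$ otherwise. For a fixed homogeneous $y$ there are a constant $C$ and a finite set $\Gamma$ of classes such that
\begin{equation}\label{est}
(|\beta|+n-\deg y)!\,|u_\beta(y)|\leq C\max_{\gamma\in\Gamma}w_{\beta-\gamma}
\end{equation}
whenever $|\beta|+n\geq\deg y$. We enlarge $C$ and $\Gamma$ as needed.

By \eqref{rec} we have $|\beta|u_\beta(a)=u_\beta((-K_X)*a)$. The classical term of this product has degree $\deg a+1$. So descending induction on $\deg a$ gives $w_\beta\leq C\max_{|\beta'|<|\beta|}w_{\beta'}$ for $|\beta|>0$. Hence $w_\beta\leq C^{|\beta|+1}$. On the other hand, for free $\beta$ the string equation and Lemma \ref{desc} give
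\begin{equation}\label{low}
w_\beta\geq|\beta|!\,(m|\beta|)^{-|\beta|}\geq(3m)^{-|\beta|}.
\end{equation}

Suppose that $Q(L_1,\dots,L_\rho)=0$ in $\QH(X)$ for a polynomial $Q\neq 0$. We may take $Q$ homogeneous, of degree $k$, and we regard it as a function on $\NC(X)$. Applying \eqref{rec} $k$ times to $Q(L_1,\dots,L_\rho)*a$, we write $Q(\beta)u_\beta(a)$ as a finite sum of terms $P(\beta)u_\beta(y)$. Here $y$ is homogeneous of degree $\deg a+j$ and $P$ is a polynomial of degree $k-1-j$, for some $0\leq j<k$.

Free classes are Zariski dense in $\NC(X)$ (\cite[Section 3.6]{OAI}; the proof uses only rational connectedness). Choose a free class $\eta$ with $Q(\eta)\neq 0$. By \eqref{est},
\[
w_\beta\leq\frac{C}{|\beta|}\max_{\gamma\in\Gamma}w_{\beta-\gamma}
\]
for all $\beta$ of large degree in a conical neighborhood of $\eta$. For a small fixed $\varepsilon>0$ and $\beta=s\eta$ with $s\gg 0$, we can iterate this $\lfloor\varepsilon|\beta|\rfloor$ times. We get $w_\beta\leq(2C/|\beta|)^{\lfloor\varepsilon|\beta|\rfloor}C^{2|\beta|+1}$, which contradicts \eqref{low}.
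\end{proof}

\subsection{Localization at the fixed components}

Let $G=\C^*$ act on $X$, with equivariant parameter $\lambda$. We put $\deg\lambda=\deg z=1$. The equivariant quantum cohomology $\QH_G(X)$ is a commutative graded algebra over $R:=\C[q^\pm][\lambda]$. It is free over $R$ with a homogeneous basis of degrees at most $n$, and its reduction modulo $\lambda$ is $\QH(X)$.

We fix a linear lifting $L\mapsto L^G$ of $\ND(X)$ to $H^2_G(X)$. On a component $F$ of $X^G$ we have $L^G|_F=L|_F+\mu_F(L)\lambda$ with $\mu_F(L)\in\C$. Formulas \eqref{MX} and \eqref{qde} hold equivariantly, with $L^G$ in place of $L$. By virtual localization \cite{GP}, the coefficients of $M_X(a)|_F$ are rational in $z$. We expand them at $z=0$, so that $M_X(a)|_F\in H^\bullet(F)[\lambda^\pm]((z))[[q]]$.

We recall the twisted theory of $F$ from \cite{CG}. Let $N$ be the normal bundle of $F$, let $e_G$ be the equivariant Euler class, and let $(\pi,f)$ be the universal stable map. For a class $\Theta$ on $\Mb_{0,k+1}(F,\beta)$, put
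\[
\langle\Theta\rangle_\beta:=e_G(N)\cup\ev_{0*}\Bigl(\frac{\Theta}{e_G(R\pi_*f^*N)}\cap[\Mb_{0,k+1}(F,\beta)]^{\vir}\Bigr).
\]
For $\tau\in H^\bullet(F)[\lambda^\pm][[q]]$ without constant term in $q$, define
\begin{align}
a*_\tau a'&:=\sum_{\beta,k}\frac{q^\beta}{k!}\Bigl\langle\ev_1^*a\,\ev_2^*a'\prod_{i=3}^{k+2}\ev_i^*\tau\Bigr\rangle_\beta,\label{twprod}\\
M_{F,\tau}(a)&:=a+\sum_{(\beta,k)\neq(0,0)}\frac{q^\beta}{k!}\Bigl\langle\frac{\ev_1^*a}{z-\psi}\prod_{i=2}^{k+1}\ev_i^*\tau\Bigr\rangle_\beta.\notag
\end{align}
Here $\beta$ runs over the curve classes of $F$, and $q^\beta$ refers to the image in $\NC(X)$. The product $*_\tau$ is commutative and associative with unit $1$. The twisted quantum differential equation and the chain rule give
\begin{equation}\label{qdeF}
(z\partial_L+L^G|_F\cup{})\circ M_{F,\tau}=M_{F,\tau}\circ\bigl(z\partial_L+(L^G|_F+\partial_L\tau)*_\tau{}\bigr).
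\end{equation}

The following is Givental's localization principle; see \cite{Bro, FL} and \cite[Section 4]{Iri}. We recall its derivation.

\begin{thm}\label{loc}
For every component $F$ of $X^G$ there are $\tau_F\in H^\bullet(F)[\lambda^\pm][[q]]$, without constant term in $q$, and a linear map $\Psi_F\colon H_G^\bullet(X)\to H^\bullet(F)[\lambda^\pm][[z]][[q]]$ such that
\[
M_X(a)|_F=M_{F,\tau_F}(\Psi_F(a)).
\]
\end{thm}

\begin{proof}
Restrict the function
\[
\mathcal{J}(t):=z+t+\sum_{\beta,k}\frac{q^\beta}{k!}\,\ev_{0*}\Bigl(\frac{\prod_{i=1}^k\ev_i^*t}{z-\psi}\cap[\Mb_{0,k+1}(X,\beta)]^{\vir}\Bigr)
\]
to $F$ and apply \cite{GP}. First take the fixed loci on which the component carrying the marking $0$ is not mapped into $F$. There $\psi$ has nonzero weight, so their contribution is a power series in $z$. Let $\mathbf{t}(-z)$ be the sum of this series and $t|_F$. On the other fixed loci, cut out the maximal connected subcurve that contains the marking $0$ and is mapped into $F$. The remaining pieces are of the first kind, and the smoothing of each node contributes $1/(-\psi'-\psi'')$, where $\psi'$, $\psi''$ are the cotangent classes of its branches. So these loci contribute the twisted descendant invariants of $F$ with insertions $\mathbf{t}(\psi_i)$.

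This says that $\mathcal{J}(t)|_F$ lies on the twisted Givental cone of $F$. Its derivative $M_X(a)|_F$ at $t=0$ in the direction $a$ is thus tangent to the cone at $\mathcal{J}(0)|_F$. By \cite{Giv, CG}, the tangent space there is the image of the power series in $z$ under $M_{F,\tau}$ for a unique $\tau$.
\end{proof}

\begin{corollary}\label{tau}
Write $\tau_F=\sum_\beta\tau_{F,\beta}\,q^\beta$.
\begin{enumerate}
\item[\rm(1)]
The element $\tau_F$ is homogeneous of degree one, and its coefficients are algebraic classes.
\item[\rm(2)]
Let $x\in F$ and $|\beta|=1$. If no line of class $\beta$ passes through $x$, then the $H^0$-component of $\tau_{F,\beta}$ is zero.
\item[\rm(3)]
If $F=\{x\}$ and $\tau_{F,\beta}\neq 0$, then $\beta$ is the class of a genus zero stable map through $x$.
\item[\rm(4)]
The map $\Psi^0:=\bigoplus_F\Psi_F|_{z=0}$ is homogeneous of degree zero and is invertible over $\C[\lambda^\pm][[q]]$. It intertwines $L^G*{}$ with $\bigoplus_F(L^G|_F+\partial_L\tau_F)*_{\tau_F}$.
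\end{enumerate}
\end{corollary}

\begin{proof}
Write $\Psi_F(1)=1+\sum_{\beta\neq 0}v_\beta q^\beta$. The coefficient of $q^\beta$ in $M_X(1)|_F$ equals $v_\beta+\tau_{F,\beta}/z$ plus an expression in the $v_\gamma$ and $\tau_{F,\gamma}$ with $|\gamma|<|\beta|$. This determines $v_\beta$ and $\tau_{F,\beta}$ recursively. All the operations preserve homogeneity and algebraicity, which proves (1).

If $|\beta|=1$, the extra expression is a pushforward from spaces of lines in $F$ whose class in $X$ is $\beta$. Under the assumption of (2), both it and the coefficient of $q^\beta$ in $M_X(1)$ restrict to zero at $x$. This proves (2).

If $F=\{x\}$, then $M_{F,\tau}=e^{\tau/z}$, so $\tau_F$ is the coefficient of $z^{-1}$ in $\log M_X(1)|_x$. The classes of genus zero stable maps through $x$ are closed under addition, and (3) follows.

Homogeneity of $\Psi^0$ follows from (1). Modulo $q$, the map $\Psi^0$ is the restriction to $X^G$, which is invertible over $\C[\lambda^\pm]$. By \eqref{qde} and \eqref{qdeF},
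\[
\bigl(z\partial_L+(L^G|_F+\partial_L\tau_F)*_{\tau_F}\bigr)\circ\Psi_F=\Psi_F\circ(z\partial_L+L^G*{}).
\]
Setting $z=0$ gives (4).
\end{proof}

\section{Fano manifolds having a $\C^*$-action}

We now prove Theorem \ref{key}. Let $\K$ be the field of Puiseux series in $\lambda^{-1}$ over an algebraic closure of the fraction field of $\C[q^\pm]$. It is algebraically closed. For $y\in\K$, let $\ord y$ be the largest exponent of $\lambda$ in $y$, with $\ord 0=-\infty$. The derivations $\partial_L$ extend to $\K$ coefficientwise and do not increase $\ord$. We shall use that a root of a monic polynomial $t^k+c_1t^{k-1}+\dots+c_k$ has order at most $\max_i(\ord c_i)/i$.

A homogeneous element of $\C[\lambda^\pm][[q]]$ is an element of $\K$. So by Corollary \ref{tau} (1), the product $*_{\tau_F}$ makes
\[
\mathcal{A}_F:=H^\bullet(F)\otimes\K
\]
a finite commutative $\K$-algebra.

\begin{proposition}\label{trace}
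There are a component $F$ of $X^G$ and a $\K$-algebra homomorphism $\varphi\colon\mathcal{A}_F\to\K$ with the following property. Put
\[
t_L:=\varphi(L|_F+\partial_L\tau_F)\qquad(L\in\ND(X)).
\]
Then $\sum_{i=1}^\rho\ord t_{L_i}\geq-n$ for every basis $L_1,\dots,L_\rho$ of $\ND(X)$.
\end{proposition}

\begin{proof}
Fix a basis $L_1,\dots,L_\rho$. The elements $\lambda,L_1^G,\dots,L_\rho^G$ are algebraically independent in $\QH_G(X)$. Indeed, a relation could be divided by a power of $\lambda$ and reduced modulo $\lambda$, contradicting Proposition \ref{indep}. Since a polynomial ring is a domain, they remain independent modulo some minimal prime of $\QH_G(X)$. Let $B$ be the quotient by this prime, $E$ its fraction field, and $\theta_i\in B$ the image of $L_i^G$. As $\QH_G(X)$ is finite and free over $R$, the ring $B$ is a finite extension of $R$. Algebraic independence gives
\[
J:=\det(\partial_{L_j}\theta_i)\neq 0\quad\text{in }E.
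\]

Let $\Tr$ be the trace from $E$ to the fraction field of $R$. We claim that $\Tr(\gamma J)\in R$ for every $\gamma\in B$. Up to a nonzero constant, $\gamma J$ is the ratio of $\gamma\,d\theta_1\wedge\dots\wedge d\theta_\rho\wedge d\lambda$ to the form $d\log q_1\wedge\dots\wedge d\log q_\rho\wedge d\lambda$, where $q_1,\dots,q_\rho$ are monomial coordinates. The latter form has no zeros on $\operatorname{Spec}R$. Its pullback vanishes to order exactly $e-1$ along a divisor of the normalization of $\operatorname{Spec}B$ with ramification index $e$. So $\gamma J$ lies in the inverse different at every prime of height one of $R$. This proves the claim, since $R$ is normal.

The images of a homogeneous basis of $\QH_G(X)$ span $E$ over the fraction field of $R$. The trace form is nondegenerate, so $\Tr(\gamma J)\neq 0$ for one of these images $\gamma$. A nonzero polynomial in $\lambda$ has nonnegative order. Hence there is an $R$-embedding $\sigma\colon E\to\K$ with $\ord\sigma(\gamma J)\geq 0$. The $i$-th coefficient of the characteristic polynomial of the chosen basis element is a homogeneous polynomial of degree at most $in$, in $\lambda$ and in monomials $q^\beta$ of positive degree. Thus $\ord\sigma(\gamma)\leq n$, and $\ord\sigma(J)\geq-n$.

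The tuple $(\sigma(\theta_i))_i$ is a joint eigenvalue of the operators $L_i^G*{}$. By Corollary \ref{tau} (4), there are $F$ and $\varphi$ such that
\[
\sigma(\theta_i)=\varphi(L_i^G|_F+\partial_{L_i}\tau_F)=\mu_F(L_i)\lambda+t_{L_i}\qquad\text{for all }i.
\]
Derivations extend uniquely to algebraic extensions, so $\sigma$ commutes with the $\partial_L$. Therefore $\sigma(J)=\det(\partial_{L_j}t_{L_i})$. The order of this determinant does not depend on the basis, and it is at most $\sum_i\ord t_{L_i}$.
\end{proof}

For the rest of this section we fix such $F$ and $\varphi$, and we put $d:=\dim F$ and $\tau:=\tau_F$. By \eqref{twprod},
\[
a*_\tau a'=a\cup a'+\sum_{\beta\neq 0}(a*_\tau a')_\beta,
\]
where $(a*_\tau a')_\beta$ collects the terms belonging to the curve class $\beta$ on $F$.

\begin{lemma}\label{growth}
Let $a\in H^{2i}(F)$ and $a'\in H^{2j}(F)$.
\begin{enumerate}
\item[\rm(1)]
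The $H^{2(i+j-g)}$-component of $(a*_\tau a')_\beta$ vanishes unless $g\leq(-K_F\cdot\beta)$, and its coefficients have order at most $g-|\beta|$.
\item[\rm(2)]
We have $\ord\varphi(a)\leq id/(d+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $H^0$-component of $\tau$ does not contribute to \eqref{twprod}, by the string equation. So each of the $k$ insertions of $\tau$ lowers the dimension by at least one. The virtual dimension of $\Mb_{0,k+3}(F,\beta)$ is $d+k-(K_F\cdot\beta)$, and the Euler classes do not raise the dimension. This proves the first assertion. By homogeneity, every monomial in the component is of the form $q^\gamma\lambda^{g-|\gamma|}$, and $|\gamma|\geq|\beta|$.

(2) Put $s:=d/(d+1)$ and rescale a basis of each $H^{2j}(F)$ by $\lambda^{-sj}$. In the new basis, the entries of $a\cup{}$ have order at most $si$. A component as in (1) gives entries of order at most
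\[
g-|\beta|+s(i-g)=si+\frac{g}{d+1}-|\beta|.
\]
The divisor $K_F-(d+1)K_X|_F$ is nef by the cone theorem, so $g\leq(-K_F\cdot\beta)\leq(d+1)|\beta|$. Hence all entries of $a*_\tau{}$ have order at most $si$, and so does its eigenvalue $\varphi(a)$.
\end{proof}

The manifold $F$ need not be Fano, and $\rho_F$ is not a priori bounded in terms of $d$. The next proposition shows that only boundedly many directions in $\ND(F)$ matter for $\varphi$.

\begin{proposition}\label{cluster}
There is a subspace $U\subset\NC(F)$, of dimension at most a number $\kappa(d)$ depending only on $d$, such that $\ord\varphi(D)\leq-1$ for all $D\in U^\perp\subset\ND(F)$.
\end{proposition}

\begin{proof}
We may assume $d\geq 1$. Let $A$ be given by Lemma \ref{polar} for $(F,-K_X|_F)$. We call a nonzero effective class $\beta$ on $F$ \emph{small} if $|\beta|\leq(d+1)^2$ and $(K_F\cdot\beta)\leq d$. A small class has $A$-degree at most $\delta:=a_dd+a'_d(d+1)^2$, so there are finitely many of them.

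For a closed subset $P\subset F$, let $S(P)$ be the union of $P$ and of the images of all genus zero stable maps to $F$ of small class that meet $P$. This is closed. Let $S^j$ be the $j$-th iterate of $S$. For $0\leq k\leq d$, let $\sZ_k$ be the set of irreducible subvarieties of $F$ that lie in $S^{d-k}(P)$ for some irreducible $P$ of dimension $k$. Every irreducible subvariety belongs to $\sZ_d$.

The function $\ord\circ\,\varphi$ takes finitely many values on the finite-dimensional complex vector space $H^\bullet(F)$, and $\varphi([F])=1$. Hence we can choose $k$ and $Z\in\sZ_k$ such that
\[
\ord\varphi([Z])-(d+1)k
\]
is maximal and finite. Put $w:=\ord\varphi([Z])$ and $j:=d-k$, and choose an irreducible $P$ of dimension $k$ with $Z\subset S^j(P)$. By maximality, every irreducible subvariety $Z'\subset F$ satisfies
\begin{align}
\ord\varphi([Z'])&\leq w+d(d+1),\label{all}\\
\ord\varphi([Z'])&\leq w-(d+1)\quad\text{if }Z'\subset S^{j+1}(P')\text{ for a closed }P'\subsetneq P.\label{special}
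\end{align}
Indeed, in the second case $Z'\in\sZ_{k'}$ for some $k'<k$.

For a nonzero effective class $\gamma$ with $(A\cdot\gamma)\leq\delta$, let $P_\gamma$ be the set of $p\in P$ such that $S^j(\{p\})$ meets the image of a genus zero stable map of class $\gamma$. It is closed, because spaces of stable maps are proper. Put
\[
U:=\sum_{P_\gamma=P}\C\gamma,\qquad P':=\bigcup_{P_\gamma\neq P}P_\gamma\subsetneq P.
\]
Fix $p\in P$. Then $U$ lies in the span of the components of the connected curves through $p$ of $A$-degree at most $(d+1)\delta$. By Proposition \ref{rank}, $\dim U$ is bounded in terms of $d$.

Since $U$ is defined over $\mathbb{Q}$, it suffices to treat an integral divisor $D\in U^\perp$. We have
\begin{equation}\label{eig}
\varphi(D)\varphi([Z])=\varphi(D\cup[Z])+\sum_{\beta\neq 0}\varphi\bigl((D*_\tau[Z])_\beta\bigr).
\end{equation}
We show that every term on the right has order at most $w-1$. This will prove the proposition.

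\emph{The classical term.} Move $D$ so that its support does not contain $P$, and put $P'':=P'\cup(P\cap\operatorname{Supp}D)$. Every point of $Z$ is joined to $P$ by a chain of at most $j$ stable maps of small class. Hence there are a smooth projective variety $\tilde Z$ and a family of such chains over it, with endpoint maps $e_0\colon\tilde Z\to P$ and $e_1\colon\tilde Z\to Z$, such that $e_1$ is surjective and generically finite. (For chains of length zero, $e_0=e_1$.)

Consider a chain starting at a point $p\notin P''$. If $\gamma$ is the class of one of its noncontracted components, then $p\in P_\gamma$. So $P_\gamma=P$ and $(D\cdot\gamma)=0$. A line bundle on a family of nodal curves of genus zero that has degree zero on all components of all fibers comes from the base. Therefore $e_1^*\sO_F(D)\simeq e_0^*\sO_F(D)$ is trivial on $e_0^{-1}(P\setminus P'')$. Pushing forward, we see that $D\cup[Z]$ is a combination of classes of subvarieties of $S^j(P'')$. Now \eqref{special} applies.

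\emph{The quantum terms.} By the divisor equation, $(D*_\tau[Z])_\beta=0$ if $(D\cdot\beta)=0$. Since $\tau$ is algebraic, \eqref{twprod} expresses $(D*_\tau[Z])_\beta$ as a combination of classes of subvarieties of the union of the stable maps of class $\beta$ that meet $Z$. In Lemma \ref{growth} (1) we have $1-d\leq g\leq d+1$ here. So the term vanishes unless $(K_F\cdot\beta)\leq d$, and its coefficients have order at most $d+1-|\beta|$.

Suppose that $\beta$ is small and $(D\cdot\beta)\neq 0$. Then $P_\beta\subset P'$, so these subvarieties lie in $S^{j+1}(P')$. By \eqref{special}, the term has order at most $w-|\beta|\leq w-1$. If $\beta$ is not small and the term is nonzero, then $|\beta|>(d+1)^2$. By \eqref{all}, the term has order at most $w+(d+1)^2-|\beta|\leq w-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $x\in F$. Let $W_1\subset\ND(X)$ be the annihilator of the image of $U$, and let $W_2\subset W_1$ consist of the classes that also vanish on all lines through $x$. Then
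\[
r:=\rho-\dim W_1\leq\min\{\rho_F,\kappa(d)\},\qquad\dim W_2\geq\rho-r-\nu(x).
\]
By homogeneity, the $H^{2j}$-component of $\tau_{F,\beta}$ is a multiple of $\lambda^{1-|\beta|-j}$. By Lemma \ref{growth} (2), the components with $j\geq 1$ contribute terms of order at most $-1/(d+1)$ to $\varphi(\partial_L\tau)$. The component with $j=0$ contributes terms of order at most $0$, and of order at most $-1$ if $L\in W_2$, by Corollary \ref{tau} (2). We combine this with Lemma \ref{growth} (2) and Proposition \ref{cluster} for $\varphi(L|_F)$, and find
\[
\ord t_L\leq
\begin{cases}
d/(d+1)&\text{for all }L,\\
0&\text{for }L\in W_1,\\
-1/(d+1)&\text{for }L\in W_2.
\end{cases}
\]
Apply Proposition \ref{trace} to a basis adapted to $W_2\subset W_1$. We get
\[
-n\leq\frac{rd}{d+1}-\frac{\rho-r-\nu(x)}{d+1},
\]
that is, $\rho\leq(d+1)(n+r)+\nu(x)$.

Assume now that $F=\{x\}$, so that $t_L=\partial_L\tau$. By Proposition \ref{trace}, $t_L\neq 0$ for $L\neq 0$. So by Corollary \ref{tau} (3), the classes of genus zero stable maps through $x$ span $\NC(X)$. Choose $\beta_1,\dots,\beta_\rho$ among them successively, each of least degree outside the span of the previous ones, and let $L_1,\dots,L_\rho$ be the dual basis. Then $L_i$ vanishes on every such class of degree less than $|\beta_i|$. Hence $\ord t_{L_i}\leq 1-|\beta_i|$, and Proposition \ref{trace} gives $\sum_i(|\beta_i|-1)\leq n$.
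\end{proof}

\section{Proof of Theorem \ref{main}}

Let a torus $T$ act on $X$. A general one-parameter subgroup has the same fixed locus as $T$. By Theorem \ref{key}, it remains to bound $\nu(x)$ for $x\in X^T$.

For a class $e$ with $|e|=1$, let $\sM(e,x)\subset\Mb_{0,1}(X,e)$ be the fiber of $\ev_0$ over $x$. Its points are birational maps from $\pr^1$ onto lines, so it is a projective scheme. By Borel's fixed point theorem, every line through $x$ is numerically equivalent to a $T$-invariant line through $x$.

By a \emph{direction} at $x$ we mean a proportionality class $\alpha$ of nonzero weights of $T_xX$. Its \emph{multiplicity} is the total dimension of the corresponding weight spaces. Let $V_\alpha$ be the component through $x$ of the fixed locus of the subtorus $(\ker\alpha)^0$. It is smooth. An invariant irreducible curve through $x$ is either pointwise fixed or contained in some $V_\alpha$.

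\begin{lemma}\label{normal}
Let $V$ be a fixed component of a $\C^*$-action on $X$, and let $C\subset V$ be a line of class $e$ through a point $x$. Then $(K_V\cdot C)\leq n-1$. If all lines of class $e$ through $x$ lie in $V$, then $(K_V\cdot C)<0$.
\end{lemma}

\begin{proof}
Let $f\colon\pr^1\to C$ be the normalization, with $f(0)=x\neq f(\infty)$. Write $f^*N_{V/X}=N^+\oplus N^-$ according to the sign of the weights. Then
\[
(K_V\cdot C)=\deg N^++\deg N^--1.
\]
The attracting set $X^+\subset X$ of $V$ is a bundle of affine spaces over $V$ \cite{BB}. The zero section of $\pr^1\times_VX^+\to\pr^1$ has normal bundle $N^+$. Its deformations fixing $k$ points form a family of dimension at least $\chi(N^+(-k))$ by \cite[Theorem II.1.7]{Kol}. A nonzero section in this family maps onto a line of class $e$ that is not contained in $V$.

Fix the points over $0$ and $\infty$. A line cannot break, so by bend and break it does not move with two points fixed. Hence $\deg N^+\leq\rank N^+$. Under the second assumption, fixing only the point over $0$ gives $\deg N^+\leq 0$. The same arguments apply to $N^-$.
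\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}

Let $F$ be the component of $X^T$ through $x$, and let $d=\dim F$. The torus acts faithfully on $T_xX$, so there are at least $n-c$ directions. Their multiplicities add up to $n-d$. Hence $d\leq c$, and at most $c-d$ directions have multiplicity greater than one. We call those \emph{multiple}, and the others \emph{simple}.

Let $T'\subset T$ be the identity component of the common kernel of the multiple directions, and let $V$ be the component of $X^{T'}$ through $x$. Since $T'$ acts faithfully on the normal space of $V$ at $x$, we have $n-\dim V\geq\dim T'\geq n-c-(c-d)$. Thus
\begin{equation}\label{dimV}
\dim V\leq 2c-d.
\end{equation}
If $\alpha$ is simple, then $F$ is a divisor in $V_\alpha$. By \cite{BB}, there is then a unique one-dimensional orbit in $V_\alpha$ whose closure $C_\alpha$ contains $x$.

\begin{lemma}\label{move}
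Every line through $x$ is numerically equivalent either to $C_\alpha$ for a simple direction $\alpha$, or to a line $C\subset V$ through $x$ with $(K_V\cdot C)<0$.
\end{lemma}

\begin{proof}
Let $e$ be the class of the line, and choose a one-parameter subgroup $G'$ of $T'$ with $X^{G'}=X^{T'}$. By Lemma \ref{normal}, we may assume that some line in $\sM(e,x)$ is not contained in $V$. It has a point $y$ that is not fixed by $G'$. The two limits of $y$ under $G'$ lie in different components of $X^{G'}$. Hence one of the two limits of the line in $\sM(e,x)$ is not contained in $V$.

This limit is a $G'$-fixed point of $\sM(e,x)$ at which $G'$ has nonzero weight on the cotangent line at the marking. Such points form a union of connected components of $\sM(e,x)^{G'}$, and this union is stable under $T$. So it contains a $T$-fixed point. The corresponding line is an orbit closure in some $V_\alpha$, with $\alpha$ nontrivial on $T'$. Then $\alpha$ is simple and the line is $C_\alpha$.
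\end{proof}

If $\dim V\geq 1$, let $A$ be given by Lemma \ref{polar} for $(V,-K_X|_V)$. A line $C\subset V$ with $(K_V\cdot C)<0$ has $(A\cdot C)\leq a'_{\dim V}$. By Proposition \ref{rank} and \eqref{dimV}, such lines through $x$ span a space of dimension at most a number $\kappa'(c)$ depending only on $c$. Lemma \ref{move} now gives $\nu(x)\leq n+\kappa'(c)$ for every $x\in X^T$. Taking $F$ as in Theorem \ref{key}, we obtain
\[
\rho_X\leq(d+2)n+(d+1)\kappa(d)+\kappa'(c).
\]
As $d\leq\dim X^T\leq c$, this proves the first inequality.

Let $c=1$. If $d=1$, then $V=F$ is a curve and $\nu(x)\leq n$. So $\rho_X\leq 2(n+1)+n=3n+2$. If $d=0$ and all directions are simple, then $\rho_X\leq 2n$. In the remaining case $d=0$, there are $n-2$ simple directions, and $V$ is a surface. To get $\rho_X\leq 2n+7$, it suffices to show that the lines $C\subset V$ through $x$ with $(K_V\cdot C)<0$ span a space of dimension at most $9$.

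Put $H:=-K_X|_V$. If $K_V+H$ is not nef, then $V$ has an extremal ray of length at least two, and $\rho_V\leq 2$. Suppose that $K_V+H$ is nef and that there are three distinct such lines. Each has self-intersection at least $-1$, and any two meet. So their sum $\Gamma$ satisfies $\Gamma^2>0$ and $((K_V+H)\cdot\Gamma)=0$. By the Hodge index theorem, $K_V+H$ is numerically trivial. Thus $V$ is a del Pezzo surface and $\rho_V\leq 9$. This proves (i).

\subsection{Proof of Theorem \ref{main} (ii)}

By Theorem \ref{key}, it suffices to show that $\nu(x)\leq n$ for all $x\in X^T$. We have $\sum_\alpha\dim V_\alpha=n$. So it is enough that the lines through $x$ in $V_\alpha$ span a space of dimension at most $\dim V_\alpha$. This is clear if $V_\alpha$ is a curve.

Otherwise $V_\alpha$ is a smooth projective surface on which $\C^*$ acts with finitely many fixed points. It is well known that this action extends to a toric structure. Indeed, $V_\alpha$ is rational by \cite{BB}, so it is obtained from $\pr^2$ or a Hirzebruch surface by successively blowing up fixed points. On that minimal model, $\C^*$ acts through a two-dimensional torus. At each stage the fixed set of $\C^*$ is finite, hence fixed by this torus, and so the torus action lifts. In particular, the torus fixes $x$. Every line through $x$ in $V_\alpha$ therefore degenerates to one of the two toric curves through $x$. This proves (ii).

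\subsection{Proof of Theorem \ref{main} (iii)}\label{red}

Let $B$ be a Borel subgroup of the reductive group and let $T\subset B$ be a maximal torus. We claim that
\begin{equation}\label{strata}
\dim X^T\leq c,\qquad\dim X^{T'}\leq c+2
\end{equation}
for every subtorus $T'\subset T$ of codimension one.

Let $O$ be a $B$-orbit. A tangent space of $O^{T'}$ is a quotient of $\operatorname{Lie}(B)^{T'}/\operatorname{Lie}(T')$. This has dimension at most two, since at most one positive root is trivial on $T'$. Thus $\dim O^{T'}\leq 2$, and likewise $O^T$ is finite. Let $V$ be a component of $X^{T'}$ or of $X^T$. By Vinberg's theorem \cite{Vin} (see also \cite[Proposition 1.2.10]{Per}), a general $B$-orbit in the closure of $B\cdot V$ has codimension at most $c$ in that closure. So a dense $B$-stable open subset of the closure has a geometric quotient of dimension at most $c$. This open subset meets $V$, and \eqref{strata} follows. For $c=0$, this shows that spherical manifolds satisfy the hypothesis of (ii).

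If $T$ acts trivially, then $n\leq c$, and we apply (i) to the trivial torus. Otherwise every invariant line through a point $x\in X^T$ lies in one of the at most $n$ manifolds $V_\alpha$. Let $A$ be given by Lemma \ref{polar} for $(V_\alpha,-K_X|_{V_\alpha})$. By Lemma \ref{normal} and \eqref{strata}, the lines in $V_\alpha$ have $A$-degree at most $c_1n$, where $c_1$ depends only on $c$. By Proposition \ref{rank} with $j=1$, those through $x$ span a space of dimension at most $c_2n^{c+2}$, where $c_2$ depends only on $c$. Hence $\nu(x)\leq c_2n^{c+3}$. Now Theorem \ref{key} and \eqref{strata} give (iii), after enlarging $b(c)$. This completes the proof of Theorem \ref{main}.

\end{document}
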